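\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\bA{\mathbb A}
\def\bF{\mathbb F}
\def\bB{\mathbb B}
\def\bM{\mathbf M}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title[Inertial manifolds for underdamped waves]{Inertial manifolds for underdamped semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We consider the equation $\eb\Dt^2u+\Dt u-\Delta u=f(x,u)$ in an arbitrary smooth bounded domain of dimension at most three, with $\eb$ so large that all stable modes at all equilibria oscillate. The classical constructions of Inertial Manifolds do not apply in this regime, and $C^1$-smooth ones are known not to exist in general. We prove that a generic equation of this type nevertheless has a Lipschitz Inertial Manifold with exponential tracking, and that the dynamics on its attractor is that of a Lipschitz system of ODEs. No spectral gap condition is used. The Lipschitz regularity cannot be improved to $C^1$.
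\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
A dissipative PDE is expected to retain only finitely many degrees of freedom once the transients have died out. The finite fractal dimension of the global attractor supports this expectation, but by itself gives only a H\"older continuous reduction, see \cite{BV,Zel}. A stronger justification is provided by an \emph{Inertial Manifold} (IM), a finite-dimensional invariant Lipschitz manifold which attracts all trajectories exponentially \cite{FST}. The standard constructions separate slow modes from fast ones, either by a spectral gap or by some additional structure of the equation, see \cite{MPS,Zel} and, for recent progress, \cite{IKX}. Without such a separation the attractor may lie on no finite-dimensional Lipschitz manifold \cite{EKZ}.

This paper deals with the damped wave equation
\begin{equation}\label{0.main}
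\eb\Dt^2u+\Dt u-\Delta u=f(x,u),\qquad u\big|_{\partial\Omega}=0,
\end{equation}
in a smooth bounded domain $\Omega\subset\R^d$, $d\le3$, with the phase space $\E=H^1_0(\Omega)\times L^2(\Omega)$. Let $\lambda_j$ be the Dirichlet eigenvalues of $-\Delta$ and $L$ the Lipschitz constant of $f$ in $u$. Improving on earlier work, in particular \cite{MS1,MS2}, Chepyzhov, Kostianko and Zelik \cite{CKZ} constructed an IM under the conditions
\begin{equation}\label{0.gap}
\lambda_{N+1}-\lambda_N>2L,\qquad \frac1\eb\ge3\lambda_{N+1}+\lambda_N,
\end{equation}
the first of which is optimal for abstract nonlinearities. Both conditions are restrictive. The first is not known to hold for general planar domains and is not expected to hold in dimension three. The second confines us to a neighbourhood of the parabolic limit.

For large $\eb$ the difficulty is of a different nature. All stable modes of an equilibrium then decay at the \emph{same} rate $1/(2\eb)$, so no normally hyperbolic IM can be expected, whatever the numbers $\lambda_j$ are. Mora and Sol\`a-Morales \cite{MS1,MS2} showed that in this regime the attractor may lie on no finite-dimensional invariant $C^1$-manifold, even for $d=1$. Their result does not exclude Lipschitz manifolds, which are the ones in the original definition.

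Our aim is to show that Lipschitz IMs do exist in this regime, in every domain, for a typical nonlinearity. Fix an integer $q\ge3$ and let $f$ belong to the space $C^q_b(\overline\Omega\times\R)$ of functions bounded together with their derivatives up to order $q$. As usual, boundedness is achieved by a cut-off, see Section \ref{s4}. We call $f$ \emph{underdamped} if, for every equilibrium $e$,
\begin{equation}\label{0.under}
\operatorname{spec}\big(-\Delta-f_u(\cdot,e)\big)\cap\Big[0,\frac1{4\eb}\Big]=\varnothing .
\end{equation}
Equilibria do not depend on $\eb$, so every $f$ with hyperbolic equilibria is underdamped for all large $\eb$. Let $\mathfrak M_\eb$ be the set of underdamped $f$ for which \eqref{0.main} is Morse--Smale, that is, the stable and unstable manifolds of the equilibria intersect transversally. Denote by $S(t)$ the solution group, by $\A$ the global attractor, and by $P_m$ the projector onto the first $m$ Fourier modes of $u$ and $\Dt u$. The following theorem is our main result.

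\begin{theorem}\label{Th0}
For every $\eb>0$, the set $\mathfrak M_\eb$ is open in $C^q_b$ and contains an open dense subset $\mathfrak G_\eb$ such that the following holds for $f\in\mathfrak G_\eb$.

1) For every large $N$ there is a closed Lipschitz submanifold $\mathcal M\subset\E$, homeomorphic to $\R^{2N}$, such that $\A\subset\mathcal M$ and $S(t)\mathcal M=\mathcal M$ for all $t$.

2) There are $C,\vartheta>0$ such that for every $\xi\in\E$ there is $\bar\xi\in\A\subset\mathcal M$ with
$$
\|S(t)\xi-S(t)\bar\xi\|_\E\le C(1+\|\xi\|_\E)e^{-\vartheta t},\qquad t\ge0.
$$

3) For large $m$, the projector $P_m$ is bi-Lipschitz on $\A$ and conjugates the dynamics on $\A$ to that of a Lipschitz system of ODEs on $P_m\A$.

Moreover, for $f$ in a dense subset of $\mathfrak G_\eb$, the attractor either is a single point or lies on no finite-dimensional $C^1$-submanifold of $\E$.
\end{theorem}

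Brunovsk\'y and Raugel \cite{BR} proved that, for fixed damping, the Morse--Smale property of \eqref{0.main} is generic with respect to $f(x,u)$ in the Whitney topology. So Theorem \ref{Th0} describes a typical underdamped equation. Their result is not used in our proofs. The set $\mathfrak G_\eb$ is explicit: it consists of those $f\in\mathfrak M_\eb$ for which no two distinct trajectories on $\A$ approach each other as fast as $e^{-t/\eb}$.

By a Lipschitz submanifold we mean a subset which, with the metric of $\E$, is locally bi-Lipschitz homeomorphic to $\R^n$. In contrast to \cite{CKZ}, the manifold $\mathcal M$ is not claimed to be a graph over the low modes. Near an equilibrium it is twisted like a logarithmic spiral, and this is how it avoids the obstruction of Mora and Sol\`a-Morales.

As in \cite{CFNT}, we obtain the manifold from the trajectories issuing from a sphere of low modes. The cone condition used there is not available. Instead, we add to the sphere a small, deliberately rough, high-frequency component, which prevents distances on the manifold from contracting faster than the oscillating modes do. We then build Lipschitz charts by induction on the Morse index, in the spirit of \cite{PS}. The induction requires certain links to be spheres. We verify this by deforming the equation to its Galerkin approximation and applying Sullivan's theorem on the uniqueness of Lipschitz structures.

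The paper is organized as follows. Section \ref{s1} contains the setting and the basic inequality for differences of solutions. Assertions 1)--3) are proved in Section \ref{s2}, and the density of $\mathfrak G_\eb$ in Section \ref{s3}. Smoothness, unbounded nonlinearities and the remaining questions are discussed in Section \ref{s4}. The linear estimates are proved in the Appendix.

\section{Preliminaries}\label{s1}
Let $H=L^2(\Omega)$, let $A=-\Delta$ with the Dirichlet condition, and put $H^\beta=D(A^{\beta/2})$, $\E^\beta=H^{\beta+1}\times H^\beta$, $Q_N=1-P_N$. After rescaling time by $\sqrt\eb$, equation \eqref{0.main} for $\xi=(u,\Dt u)$ reads
\begin{equation}\label{1.eq}
\Dt\xi=\bF(\xi):=\bA\xi+(0,F(u)),\qquad \bA(u,v)=(v,-Au-\gamma v),
\end{equation}
where $F(u)=f(\cdot,u)$ and $\gamma=2\sigma=\eb^{-1/2}$. On the $j$th Fourier mode, $e^{\sigma t}e^{t\bA}$ preserves the form $(\lambda_j-\sigma^2)u_j^2+(v_j+\sigma u_j)^2$. Hence, if $\lambda_{m+1}>2\sigma^2$,
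\begin{equation}\label{1.free}
\|e^{t\bA}Q_m\|_{\mathcal L(\E^\beta)}\le Ce^{-\sigma t}\qquad\text{for all }t\in\R .
\end{equation}

Fix $\alpha=1/4$. The map $F:H^1\to H$ is a gradient of class $C^2$, its derivative is symmetric and, for some $L$ and on bounded subsets of $H^1$,
\begin{equation}\label{1.F}
\begin{gathered}
\|F(u)\|_H+\|F'(u)\|_{\mathcal L(H)}\le L,\qquad \|F(u)\|_{H^\alpha}+\|F'(u)\|_{\mathcal L(H^1,H^\alpha)}\le C,\\
\|F'(u_1)-F'(u_2)\|_{\mathcal L(H^1,H^\alpha)}\le C\|u_1-u_2\|_{H^1}.
\end{gathered}
\end{equation}
The bound by $L$ holds globally. For the last estimate, one bounds $(f_u(\cdot,u_1)-f_u(\cdot,u_2))v$ in $L^3$ and in $W^{1,6/5}$ by H\"older's inequality and interpolates. Any gradient $C^2$-map satisfying \eqref{1.F}, with fixed slightly larger constants, will be called \emph{admissible}.

We use in $\E$ the Hilbert norm $|\xi|^2=\|u\|_{H^1}^2+\|v+\sigma u\|_H^2+\sigma^2\|u\|_H^2$, for which $P_N$ is orthogonal and $\langle\bA\xi,\xi\rangle=-\sigma(\|u\|_{H^1}^2+\|v\|_H^2)$. Fix $R$ such that
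\begin{equation}\label{1.in}
\langle\bA\xi+(0,h),\xi\rangle\le-|\xi|\qquad\text{for }|\xi|\ge R-1,\ \|h\|_H\le L .
\end{equation}
The ball $\bB=\{|\xi|\le R+1\}$ is positively invariant for every admissible nonlinearity. We use the standard theory of gradient systems \cite{BV}: the attractor is connected and consists of all complete bounded trajectories and, if the equilibria are hyperbolic, it is the union of their finitely many unstable manifolds. Hyperbolic equilibria persist under $C^1$-small admissible perturbations, no new ones appear, and \eqref{0.under} is preserved.

We identify an equilibrium $e$ with $(e,0)\in\E$. An eigenvalue $\mu$ of $A-F'(e)$ gives the eigenvalues $-\sigma\pm\sqrt{\sigma^2-\mu}$ of the linearization $\bA_e$. By \eqref{0.under},
$$
\E=E^u\oplus E^n\oplus E^f,\qquad \dim E^u=\dim E^f=k(e),
$$
where $k(e)$ is the Morse index. The eigenvalues are positive on $E^u$ and are less than $-\gamma$ on $E^f$. On the \emph{neutral} space $E^n$, the group $e^{\sigma t}e^{t\bA_e}$ is isometric in a suitable norm. The corresponding projectors are $\Pi^u,\Pi^n,\Pi^f$.

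By an \emph{increment} we mean either the difference of two trajectories or a solution of the variational equation along one trajectory. In both cases $w=(w_1,w_2)$ solves
\begin{equation}\label{1.lin}
\Dt w=\bA w+(0,B(t)w_1),\qquad B(t)=\int_0^1F'\big(\tau u_1(t)+(1-\tau)u_2(t)\big)\,d\tau ,
\end{equation}
with $u_1=u_2$ in the second case. We put $W(t)=e^{\gamma t}|w(t)|$ and call $w$ \emph{fast} if $W$ is bounded on $\R_+$. Note that $W$ changes by at most a fixed factor on every unit time interval.

\begin{definition}\label{Def1}
The set $\mathfrak G_\eb$ consists of those $f\in\mathfrak M_\eb$ for which the difference of two distinct trajectories on $\A$ is never fast.
\end{definition}

Transversality can be expressed in the same terms. Let $\omega(w,w')=(w_1,w_2')-(w_1',w_2)$. The map $\psi\mapsto\omega(\psi,\cdot)$ identifies $\E^{-1}$ with $\E^*$. Since $B$ is symmetric, $e^{\gamma t}\omega(\psi(t),w(t))$ is constant for any two solutions of \eqref{1.lin}.

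\begin{lemma}\label{Lem1.sym}
Let \eqref{0.under} hold and let $\xi(t)\to e$ as $t\to+\infty$. The functionals vanishing on $T_{\xi(0)}W^s(e)$ are exactly $\omega(\psi(0),\cdot)$, where $\psi$ is a fast solution of the variational equation. The equation is Morse--Smale if and only if no nonzero variational solution along a trajectory on $\A$ has $W$ bounded on $\R$.
\end{lemma}
\begin{proof}
Exactly $k(e)$ eigenvalues of $\bA_e$ lie to the left of the line $\operatorname{Re}\lambda=-\gamma$, and the rest of the spectrum lies strictly to the right. By the roughness of exponential dichotomies, the fast solutions form a space of dimension $k(e)$. Solutions tangent to $W^s(e)$ tend to zero, so they are $\omega$-orthogonal to the fast ones. As $W^s(e)$ has codimension $k(e)$, the first claim follows.

Let now $\xi(t)\to e'$ as $t\to-\infty$. The solutions with $W$ bounded on $\R_-$ form a space of codimension $k(e')$, which is $\omega$-orthogonal to $TW^u(e')$. It therefore coincides with the $\omega$-annihilator of $TW^u(e')$. Thus the functionals vanishing on $TW^u(e')+TW^s(e)$ correspond to the solutions with $W$ bounded on $\R$.
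\end{proof}

The next inequality replaces the cone property. The compactness argument behind it goes back to Ma\~n\'e \cite{Mane}.

\begin{lemma}\label{Lem1.conv}
Let $f\in\mathfrak G_\eb$. There are $T_*,\delta>0$ such that, for every admissible $\tilde F$ which is $\delta$-close to $F$ in $C^1$ on $\bB$ (as a map from $H^1$ to $H$), all increments of trajectories starting in $\bB$ satisfy
\begin{equation}\label{1.conv}
W(T_*)\le\tfrac14\max\{W(0),W(2T_*)\}.
\end{equation}
For variational solutions it suffices that $f\in\mathfrak M_\eb$, and the norm of $\E$ may be replaced by that of $\E^{-1}$.
\end{lemma}
\begin{proof}
Suppose that \eqref{1.conv} fails for $T_j\to\infty$, $\delta_j\to0$ and increments $w_j$. If the ratios $\max_{[0,2T_j]}W_j/W_j(T_j)$ are bounded, we move the origin of time to $T_j$. Otherwise, along a subsequence, we move it to a maximum point of $W_j$, whose distance from both ends then tends to infinity. After normalization, $|w_j(0)|=1$ and $|w_j(t)|\le Ce^{-\gamma t}$ on intervals exhausting $\R$.

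By \eqref{1.F} and Duhamel's formula, the underlying trajectories are sums of terms tending to zero and terms bounded in $\E^\alpha$. Along a subsequence they converge, locally uniformly, to trajectories on $\A$ of the unperturbed equation. If the two limits are distinct, their difference is fast, contrary to Definition \ref{Def1}. Otherwise $w_j$ converges weakly to a variational solution $w$ with $W$ bounded on $\R$. The formula
\begin{equation}\label{1.duh}
Q_mw_j(t)=e^{(t-t')\bA}Q_mw_j(t')-\int_t^{t'}e^{(t-\tau)\bA}Q_m(0,B_jw_{j,1})\,d\tau
\end{equation}
together with \eqref{1.free}, \eqref{1.F} and $\gamma>\sigma$ gives $\limsup_j|Q_mw_j(0)|\le C\lambda_{m+1}^{-\alpha/2}$. Hence $w\ne0$, contrary to Lemma \ref{Lem1.sym}.

In $\E^{-1}$ the argument is the same, since $B_j$ is bounded in $H$. For the limit solution, \eqref{1.duh} with $t'=\infty$ shows that $W$ is bounded in the norm of $\E$ as well.
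\end{proof}

\begin{corollary}\label{Cor1}
For an increment as in Lemma \ref{Lem1.conv}, one of the following holds:

(a) $W(jT_*)\le\frac14W((j-1)T_*)$ for all $j\ge1$, and $w$ is fast;

(b) $W(jT_*)>\frac14W((j-1)T_*)$ for some $j\ge1$, and $W((i+1)T_*)\ge4W(iT_*)$ for all $i\ge j$.

\noindent No nonzero increment on the attractor of $\tilde F$ has $W$ bounded on $\R$. In particular, $\mathfrak M_\eb$ and $\mathfrak G_\eb$ are open.
\end{corollary}
Indeed, the alternative follows by iterating \eqref{1.conv}. If $W$ is bounded on $\R$, then \eqref{1.conv} gives $\sup W\le\frac14\sup W$.

We conclude with two facts from Lipschitz topology. The first is Sullivan's theorem \cite{Sul}, extended to manifolds with boundary in \cite{TV}.

\begin{theorem}\label{Th1.sul}
Two homeomorphic compact Lipschitz manifolds of dimension at least $6$, with or without boundary, are bi-Lipschitz homeomorphic.
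\end{theorem}

The second is a Lipschitz version of Ehresmann's lemma. We include its proof.

\begin{lemma}\label{Lem1.fib}
Let $X$ be a compact metric space and $\pi$ a Lipschitz map from $X$ to a convex set $D\subset\R^l$ containing $0$. Assume that every point of $\Sigma=\pi^{-1}(0)$ has a neighbourhood $V$ with a bi-Lipschitz chart $(\pi,p):V\to D_V\times O$. Here $D_V$ is a convex neighbourhood of $0$ in $D$, and $O$ is open in a Euclidean space or half-space. Then, for some neighbourhood $D'$ of $0$ in $D$, there is a bi-Lipschitz homeomorphism $\pi^{-1}(D')\to D'\times\Sigma$ with first component $\pi$.
\end{lemma}
\begin{proof}
Take charts $V_1,\dots,V_J$ and Lipschitz functions $\chi_i:X\to[0,1]$ supported in $V_i$, such that at every point near $\Sigma$ one of them equals $1$. Put $\beta_i=\prod_{j\le i}(1-\chi_j)$ and $X_i(b)=\{x:\pi(x)=\beta_i(x)b\}$. For small $b$ we have $X_0(b)=\pi^{-1}(b)$ and $X_J(b)=\Sigma$.

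In the chart $V_i$, the equations defining $X_{i-1}(b)$ and $X_i(b)$ are contractions with respect to $\pi$. So both sets are graphs over $O$ of functions which are Lipschitz in $(p,b)$, and they coincide outside $\operatorname{supp}\chi_i$. Matching the points with the same $p$, and using the identity outside $V_i$, we get bi-Lipschitz maps $X_{i-1}(b)\to X_i(b)$ which depend on $b$ in a Lipschitz way. Their composition is the required trivialization.
\end{proof}

\section{Inertial Manifolds}\label{s2}
Throughout this section $f\in\mathfrak G_\eb$. We first construct the manifold, and then prove the tracking property and derive the system of ODEs.

\begin{theorem}\label{Th2.main}
For every large $N$, the attractor lies in the interior of a positively invariant set $M\subset\E$ which is bi-Lipschitz homeomorphic to a closed ball of dimension $n=2N$. The set $\mathcal M=\bigcup_{t\ge0}S(-t)M$ satisfies assertion 1) of Theorem \ref{Th0}.
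\end{theorem}

We join $F$ to its Galerkin approximation by
$$
F_s(u)=sF(u)+(1-s)P_NF(P_Nu),\qquad s\in[0,1],
$$
and mark the corresponding objects with the index $s$. These maps are admissible. They tend to $F$ in $C^1$ on $\bB$ as $N\to\infty$, uniformly in $s$, by \eqref{1.F} and the bound $\|F'(u_1)-F'(u_2)\|_{\mathcal L(H^1,H)}\le C\|u_1-u_2\|_{L^3}$. So for large $N$ the equilibria form smooth branches $e_s$ of constant index and satisfy \eqref{0.under}. By Corollary \ref{Cor1}, all these equations are Morse--Smale. In particular, the index strictly decreases along connecting orbits. We also assume that $\lambda_{N+1}>2\sigma^2$ and $n\ge\max k(e)+7$.

Let $\Gamma_0=\{a\in P_N\E:|a|=R\}$ and let $a_1,\dots,a_n$ be orthonormal coordinates in $P_N\E$. Choose vectors
$$
\ell_0,\dots,\ell_n\in Q_N\E^1\setminus\E^{1+\alpha}
$$
involving pairwise disjoint sets of Fourier modes. For a small $\eta>0$, put
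$$
g(a)=a+\eta\Big(\ell_0+\sum_{i=1}^na_i\ell_i\Big),\qquad \Gamma=g(\Gamma_0),\qquad M_s=\A_s\cup\bigcup_{\tau\ge0}S_s(\tau)\Gamma .
$$
The set $\bM=\{(\xi,s):\xi\in M_s\}$ is compact, since any limit of points $S_{s_j}(\tau_j)g(a_j)$ with $s_j\to s$ and $\tau_j\to\infty$ lies on $\A_s$. By Lemma \ref{LemA.reg}, $\bF_s$ is bounded on $\bM$. We shall prove the theorem with $M=M_1$. The next lemma explains the role of the rough vectors $\ell_i$.

\begin{lemma}\label{Lem2.slow}
The map $(a,\tau)\mapsto S_s(\tau)g(a)$ is a $C^1$-embedding of $\Gamma_0\times\R_+$ onto $M_s\setminus\A_s$. There is $c_0>0$, independent of $s$, such that
\begin{equation}\label{2.slow}
|S_s(t)\xi-S_s(t)\xi'|\ge c_0e^{-\gamma t}|\xi-\xi'|,\qquad \xi,\xi'\in M_s,\ t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $g(a)-\xi'\in\E^{1+\alpha}$ for some $\xi'\in M_s$. By Lemma \ref{LemA.reg}, $\xi'\notin\A_s$, and if $\xi'=S_s(\tau)g(a')$, then $g(a)-e^{\tau\bA}g(a')\in\E^{1+\alpha}$. On the modes of $\ell_0$ this gives $(1-e^{\tau\bA})\ell_0\in\E^{1+\alpha}$. For $\tau>0$ the operator $1-e^{\tau\bA}$ is invertible on every $Q_N\E^\beta$, so $\tau=0$. The modes of the other $\ell_i$ then give $a=a'$.

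Similarly, suppose that $Dg(a)b+c\,\bF_s(g(a))\in\E^{1+\alpha}$ with $b\in T_a\Gamma_0$. Since $Dg(a)b\in\E^1$ and $\bF_s(g(a))\notin\E^\alpha$, we get $c=0$, and then $b=0$.

Thus our map is an injective immersion which misses $\A_s$. It is an embedding, because it approaches $\A_s$ as $\tau\to\infty$. Moreover, fast increments start in $\E^{1+\alpha}$ by Lemma \ref{LemA.reg}. Hence neither a nonzero difference $g(a)-\xi'$ with $\xi'\in M_s$ nor a nonzero tangent vector to $M_s$ at $g(a)$ generates a fast increment.

Normalize these vectors to unit length. Together with their base points and $s$, they form a compact set. At every point of this set case (b) of Corollary \ref{Cor1} holds, and the strict inequality in (b) is an open condition. So it holds with a uniformly bounded $j$. Consequently $W(t)\ge c_0W(t')$ for all $t\ge t'\ge0$, which is \eqref{2.slow} for every pair not contained in $\A_s$: follow the pair backwards until one of its points reaches $\Gamma$. For a pair in $\A_s$ we have $W(t)\to0$ as $t\to-\infty$. So the inequality in (b) holds at arbitrarily early times, and \eqref{2.slow} follows again.
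\end{proof}

\begin{lemma}\label{Lem2.tr}
If $N$ is large and $\eta=\eta(N)$ is small, then $M_s\setminus\A_s$ is transversal to all stable manifolds, for all $s$.
\end{lemma}
\begin{proof}
It suffices to consider the points of $\Gamma$. Let $w=Dg(a)b+c\,\bF_s(g(a))$ be a tangent vector and $p=P_Nw$. We have $\langle b,a\rangle=0$ and, by \eqref{1.in}, $\langle\bF_s(g(a)),a\rangle\le-R$. Therefore $|c|\le|p|$ and $|b|\le C_N|p|$, so that
$$
|Q_Nw|\le(L+C_N\eta)|p|\le(L+1)|p|.
$$
Hence the tangent space is a graph over $P_N\E$ whose slope is bounded independently of $N$.

If transversality fails, Lemma \ref{Lem1.sym} gives a fast solution whose initial value $\psi$, $|\psi|=1$, is $\omega$-orthogonal to this graph. Then $\|P_N\psi\|_{\E^{-1}}\le C|Q_N\psi|$. On the other hand, Corollary \ref{Cor1}(a) and Lemma \ref{LemA.reg} give $\|\psi\|_{\E^\alpha}\le C$ with $C$ independent of $N$. So $|Q_N\psi|\le C\lambda_{N+1}^{-\alpha/2}$ and, by interpolation, $\|\psi\|_{\E^{-1}}\ge C^{-1}$. For large $N$ these bounds are incompatible.
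\end{proof}

From now on $N$ and $\eta$ are fixed, and constants may depend on them. We write $X\lesssim Y$ for $X\le CY$.

Near an equilibrium $e_s$ of index $k$, write $\xi-e_s=\theta+z$ with $\theta\in E^u\cong\R^k$ and $z\in E^n\oplus E^f$, and let $\varrho$ be the norm of $z$. We use Hilbert norms, depending smoothly on $s$, in which
$$
\tfrac d{dt}\varrho\le-\sigma\varrho+C(\varrho+|\theta|)^2,\qquad \tfrac d{dt}|\theta|\ge\kappa|\theta|-C(\varrho+|\theta|)^2
$$
for some $\kappa>0$. Let $U_s=\{|\theta|\le r,\ \varrho\le r\}$ with $r$ small. Trajectories enter this box through $\varrho=r$ and leave it through $|\theta|=r$. The local stable manifold is $\{\zeta=0\}$, where $\zeta=\theta-h_s(z)$ is of class $C^1$ in $(\xi,s)$.

By Lemma \ref{LemA.box}(i), $\int|\xi(t)-e_s|\,dt\lesssim r$ over any time interval spent in $U_s$. Consider two trajectories, with parameters $s$ and $s'$, which stay in their boxes for $t\in[-T,0]$. By \eqref{1.F}, their difference $w$ solves \eqref{A.eq} with $\int\|K\|\,dt\lesssim r$ and $|G|\lesssim|s-s'|$. So Lemma \ref{LemA.box}(ii) gives, for $\beta=0$ and $\beta=\sigma$,
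\begin{equation}\label{2.up}
\sup_{[-T,0]}e^{\beta t}|w(t)|\lesssim e^{-\beta T}|w(-T)|+|\theta(0)-\theta'(0)|+|s-s'| .
\end{equation}
If $s=s'$ and both trajectories lie in $M_s$, then also
\begin{equation}\label{2.low}
e^{-\sigma T}|w(-T)|\lesssim|w(0)| .
\end{equation}
Indeed, \eqref{2.slow} and Lemma \ref{LemA.box}(iii) at the time $t_1-T$ give
$$
c_0e^{-\sigma t_1}e^{-\sigma T}|w(-T)|\le C|w(0)|+Ce^{-(\sigma+\kappa)t_1}e^{-\sigma T}|w(-T)| .
$$
For a large fixed $t_1$ the last term is absorbed, and for $T\le t_1$ estimate \eqref{2.low} is obvious.

\begin{definition}\label{Def2}
An \emph{adapted chart} at $(\xi_0,s_0)\in\bM$ is a bi-Lipschitz homeomorphism $(\theta,c,s)\mapsto(\chi(\theta,c,s),s)$ from an open subset of $\R^j\times\R^{n-j}\times[0,1]$ onto a neighbourhood of $(\xi_0,s_0)$ in $\bM$, with the following property. There is a linear map $D:\R^j\to\E$ such that
$$
\frac{\chi(\theta,c,s)-\chi(\theta',c,s)-D(\theta-\theta')}{|\theta-\theta'|}\rightharpoonup0
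$$
weakly as the arguments tend to the base point, and the range of $D$ contains $\bF_{s_0}(\xi_0)$ and is transversal to the stable manifold through $\xi_0$.
\end{definition}

\begin{proposition}\label{Prop2}
Every point $(\xi_0,s_0)\in\bM$ with $\xi_0\notin\Gamma$ has an adapted chart.
\end{proposition}
\begin{proof}
Off the attractors this follows from Lemmas \ref{Lem2.slow} and \ref{Lem2.tr}, with $j=n$. For the points of $W^u(e_s)$ we argue by descending induction on $k=k(e_s)$, for all $s$ at once. The flow carries adapted charts to adapted charts, so it is enough to treat the points close to $e_{s_0}$.

\emph{Step 1. The link is a sphere.} Put
$$
Y=\{(\xi,s)\in\bM:\xi\in U_s,\ \varrho=r\},\qquad \Sigma_s=\{\xi:(\xi,s)\in Y,\ \zeta=0\}.
$$
A point of $\Sigma_s$ either lies off $\A_s$ or comes from an equilibrium of larger index. So it has an adapted chart. The differential of $(\zeta,\varrho)$ maps the range of $D$ onto $\R^{k+1}$: the differential $d\zeta$ is onto by transversality, and $d\zeta(\bF_s)=0$, $d\varrho(\bF_s)<0$. Hence, as a function of suitable $k+1$ chart variables, $(\zeta,\varrho)$ is a small Lipschitz perturbation of a linear isomorphism. By the Lipschitz inverse function theorem, $(\zeta,\varrho,s)$ can be completed to bi-Lipschitz coordinates on $\bM$.

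Thus Lemma \ref{Lem1.fib} applies to the map $(\zeta,s):Y\to\R^k\times[0,1]$ near every point $(0,s_0)$. It shows that the $\Sigma_s$ are compact Lipschitz manifolds of dimension $n-k-1$, all homeomorphic to $\Sigma_0$.

For $s=0$ the low modes solve the Galerkin system and the high modes solve the linear equation. By \eqref{1.in}, every point of the ball $\{p\in P_N\E:|p|\le R\}$ either lies on $\A_0$ or has a backward orbit crossing $\Gamma_0$ exactly once. Therefore
\begin{equation}\label{2.ball}
P_N\text{ is a homeomorphism of }M_0\text{ onto this ball.}
\end{equation}
The compact set $P_N\Sigma_0$ meets every nonconstant orbit in the Galerkin stable manifold of $e_0$ exactly once. So $\Sigma_0$ is homeomorphic to the space of these orbits, which is the sphere $\mathbb S^{n-k-1}$. By Theorem \ref{Th1.sul} and Lemma \ref{Lem1.fib}, a neighbourhood of $\Sigma_{s_0}\times\{s_0\}$ in $Y$ has bi-Lipschitz coordinates $(\zeta,\nu,s)$ with $\nu\in\mathbb S^{n-k-1}$.

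\emph{Step 2. Coordinates near the equilibrium.} For $\xi\in M_s\cap U_s$, let $T\in[0,\infty]$ be the time which its backward orbit spends in $U_s$. If $T=\infty$, then $\xi\in W^u_{loc}(e_s)$, and we put $c(\xi)=0$. If $T$ is finite and large, the entrance point $y=S_s(-T)\xi$ is close to $\Sigma_s$, and we put
$$
c(\xi)=e^{-\sigma T}\nu(y)\in\R^{n-k}.
$$
For small $\delta$ and $s$ near $s_0$, the function $c$ is continuous on the open set
$$
O=\{(\xi,s)\in\bM:\ \xi\in U_s,\ |\theta|<\delta,\ e^{-\sigma T}<\delta\}.
$$
We claim that, for two points of $O$,
\begin{align}
|c-c'|&\lesssim|\xi-\xi'|\qquad\text{if }s=s',\label{2.c1}\\
|\xi-\xi'|&\lesssim|\theta-\theta'|+|c-c'|+|s-s'|.\label{2.c2}
\end{align}
If $T=T'=\infty$, let $T\to\infty$ in \eqref{2.up}. Otherwise assume that $T\le T'$, denote by $w$ the difference of the two trajectories, and put
$$
\tau=T'-T,\qquad d=|w(-T)|,\qquad \Lambda=e^{\sigma T}|c-c'|=|\nu-e^{-\sigma\tau}\nu'| .
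$$
Note that $\Lambda$ is comparable to $|\nu-\nu'|+\min\{\tau,1\}$, and $\Lambda=1$ if $\tau=\infty$.

Let $s=s'$. At the time $-T$, the first trajectory has $\varrho=r$ and the second has $\varrho\le r(1+e^{-\sigma\tau})/2$. So $\min\{\tau,1\}\lesssim d$. If $\tau\le1$, the boundedness of $\bF_s$ gives $|\nu-\nu'|\lesssim|y-y'|\lesssim d+\tau$. Hence $\Lambda\lesssim d$ in all cases, and \eqref{2.c1} follows from \eqref{2.low}.

By \eqref{2.up} with $\beta=\sigma$, estimate \eqref{2.c2} will follow if, for $\delta$ small enough,
\begin{equation}\label{2.d}
d\lesssim\Lambda+|\theta-\theta'|+|s-s'| .
\end{equation}
Suppose that along a sequence with $T\to\infty$ the right-hand side is $o(d)$. Then $\tau=o(d)$, so $y-y'=w(-T)+o(d)$. Since $(\zeta,\nu,s)$ are bi-Lipschitz coordinates on $Y$, we get $|\zeta(y)-\zeta(y')|\gtrsim d$. Both values of $\zeta$ tend to zero, so $d\to0$, and we may assume that $y$ and $y'$ converge to a point $y_0$ of the local stable manifold.

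By \eqref{2.up} with $\beta=0$, the functions $w(\cdot-T)/d$ are uniformly bounded on $[0,T]$. A subsequence converges weakly to a variational solution $\psi$ along the orbit of $y_0$ which is bounded on $\R_+$. Such a solution is tangent to the stable manifold. Hence
$$
(\zeta(y)-\zeta(y'))/d\to d\zeta(y_0)\psi(0)=0 ,
$$
a contradiction. This proves \eqref{2.d} and \eqref{2.c2}.

For fixed $s$, the map $\xi\mapsto(\theta,c)$ is therefore a bi-Lipschitz embedding of the slice $O_s$ into $\mathcal D=\{|\theta|<\delta,\ |c|<\delta\}$. Its image is closed in $\mathcal D$, by the compactness of $M_s$. The set $O_s\cap\{c\ne0\}$ is a nonempty $n$-manifold, with coordinates $(\zeta,\nu,T)$. By invariance of domain, its image is open. Since $\mathcal D\cap\{c\ne0\}$ is connected and dense in $\mathcal D$, the map is onto. Its inverse $\chi(\theta,c,s)$ is Lipschitz in all variables by \eqref{2.c2}, and bi-Lipschitz for each $s$ by \eqref{2.c1}. Thus $(\chi,s)$ is a bi-Lipschitz chart.

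\emph{Step 3. The chart is adapted.} Let $\xi_0=\chi(\theta_0,0,s_0)$. Let $D$ be the derivative at $\theta_0$ of the parametrization of $W^u_{loc}(e_{s_0})$ by $\theta$. Its range contains $\bF_{s_0}(\xi_0)$ and has the required transversality by the Morse--Smale property.

Take pairs of points with equal $c$ and $s$ tending to $\xi_0$, and let $\psi$ be a weak limit of their differences divided by $|\theta-\theta'|$. The backward flow multiplies both values of $c$ by the same factor. So, by \eqref{2.c2}, the variational solution starting from $\psi$ satisfies $|\psi(t)|\lesssim|\Pi^u\psi(t)|$ for all $t\le0$. Then $\Dt\Pi^u\psi=\bA_e\Pi^u\psi+o(|\Pi^u\psi|)$ as $t\to-\infty$, and $\psi(t)\to0$. Hence $\psi$ is tangent to $W^u(e_{s_0})$, that is, $\psi=D\Pi^u\psi$. This is the required weak convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2.main}]
Near $\Gamma$, Lemma \ref{Lem2.slow} provides half-space charts on $\bM$. Together with Proposition \ref{Prop2}, this shows that every $M_s$ is a compact Lipschitz manifold with boundary $\Gamma$, and that Lemma \ref{Lem1.fib} applies to the projection $\bM\to[0,1]$. So $M_1$ is homeomorphic to $M_0$, which is a ball by \eqref{2.ball}. By Theorem \ref{Th1.sul}, $M=M_1$ is a bi-Lipschitz ball.

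The set $\mathcal M$ is strictly invariant and is obtained from $M$ by attaching the collar $\bigcup_{t>0}S(-t)\Gamma$. By \eqref{1.in}, $|S(-t)g(a)|\ge R+t$. Hence every bounded part of $\mathcal M$ lies in $S(-t)(M\setminus\Gamma)$ for large $t$. So $\mathcal M$ is a closed Lipschitz submanifold homeomorphic to $\R^n$.
\end{proof}

We turn to the tracking property. It is a weighted shadowing statement; see \cite{ACT} for shadowing near Morse--Smale attractors without weights.

\begin{theorem}\label{Th2.track}
Assertion 2) of Theorem \ref{Th0} holds.
\end{theorem}
\begin{proof}
Let $\mathcal S=S(T_*)$, with $T_*$ from the $\E^{-1}$ version of Lemma \ref{Lem1.conv}. First let $|\xi-\xi_*|\le\delta$ for some $\xi_*\in\A$ and a small $\delta$. Put $y_j=\mathcal S^j\xi_*$ for $j<0$, $y_j=\mathcal S^j\xi$ for $j\ge0$, and $\Phi_j=D\mathcal S(y_j)$.

For a variational solution $\psi$, the functional $e^{\gamma t}\omega(\psi(t),\cdot)$ solves the adjoint equation. Therefore \eqref{1.conv} gives, for every $p\in\E^*$,
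$$
\|p\|\le\tfrac13\max\{\|\Phi_j^*p\|,\|(\Phi_{j+1}^*)^{-1}p\|\}.
$$
Here $\frac14$ is replaced by $\frac13$ to allow for the jump at $j=-1$.

Let $(\mathcal Lw)_j=w_{j+1}-\Phi_jw_j$, so that $(\mathcal L^*p)_j=p_{j-1}-\Phi_j^*p_j$. The last inequality yields
$$
\|p_j\|\le\tfrac13(\|p_{j-1}\|+\|p_{j+1}\|)+C(\|(\mathcal L^*p)_j\|+\|(\mathcal L^*p)_{j+1}\|).
$$
If $\vartheta_0>0$ and $e^{\vartheta_0}<3/2$, then $\mathcal L^*$ is bounded below in $\ell^2$ with the weight $e^{-\vartheta_0|j|}$. So $\mathcal L$ has a right inverse in $\ell^2$ with the weight $e^{\vartheta_0|j|}$, with a bound independent of $\xi$.

The equation $y_{j+1}+w_{j+1}=\mathcal S(y_j+w_j)$ has the form $\mathcal Lw=b+\mathcal N(w)$. Here $\|b\|\le\delta$, $\mathcal N(0)=0$, and the Lipschitz constant of $\mathcal N$ on a ball of radius $\rho$ is $O(\rho)$. By the contraction principle it has a solution with $|w_j|\le C\delta e^{-\vartheta_0|j|}$. The orbit $y_j+w_j$ is complete and bounded, so it lies on $\A$, and it tracks $\xi$.

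For a general $\xi$ we have $|S(t)\xi|\le C(1+e^{-\kappa_0t}|\xi|)$ with some $\kappa_0>0$. So the trajectory is $\delta$-close to $\A$ at a time $t_0\le C+\kappa_0^{-1}\log(1+|\xi|)$. We apply the above argument at the time $t_0$ and take $\vartheta=\min\{\kappa_0,\vartheta_0/T_*\}$.
\end{proof}

The last result of this section shows that the limit dynamics is finite-dimensional in the sense of Romanov \cite{Rom}.

\begin{theorem}\label{Th2.form}
We have $\|\xi_1-\xi_2\|_{\E^1}\lesssim|\xi_1-\xi_2|$ on $\A$, and assertion 3) of Theorem \ref{Th0} holds.
\end{theorem}
\begin{proof}
The total time which a trajectory on $\A$ spends outside given neighbourhoods of the equilibria is uniformly bounded \cite{BV}, and so is its speed. Hence, for two trajectories $\xi_1,\xi_2$, the time axis splits into a bounded number of intervals of three kinds: the interval has bounded length; both trajectories stay in the same box; they stay in different boxes.

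Let $w=\xi_1-\xi_2$. On each interval $e^{\sigma t}|w(t)|$ is nondecreasing up to a constant factor. For the second kind this is \eqref{2.low}, and for the other two it is obvious. Therefore
$$
\mathcal K:=\sup_{t\le0}e^{\sigma t}|w(t)|\lesssim|w(0)| .
$$
Applying Lemma \ref{LemA.box}(i) to $\Dt\xi_i$, we also see that $\rho(t)=|\Dt\xi_1(t)|+|\Dt\xi_2(t)|$ has a uniformly bounded integral over $\R$.

Put $v=e^{\sigma t}w_1$ and $z=\Dt v$. Then $\Dt^2v+(A-\sigma^2-B)v=0$ and
$$
\Dt^2z+(A-\sigma^2-B)z=(\Dt B)v,\qquad \|\Dt B\|_{\mathcal L(H^1,H)}\lesssim\rho .
$$
For $t\le0$ we have $\|v\|_{H^1}+\|z\|_H\lesssim\mathcal K$. So, for a large $C_1$, the quantity
$$
I=\|\Dt z\|_H^2+((A-\sigma^2-B)z,z)+C_1\mathcal K^2
$$
dominates $\|\Dt z\|_H^2+\|z\|_{H^1}^2+\mathcal K^2$, and
$$
\tfrac d{dt}I=2((\Dt B)v,\Dt z)-((\Dt B)z,z)\lesssim\rho I .
$$
Since $\A$ is bounded in $\E^1$, $I(t)\to C_1\mathcal K^2$ as $t\to-\infty$. Gronwall's inequality gives $I(0)\lesssim\mathcal K^2$. Expressing $Av$ from the equation, we obtain $\|w(0)\|_{\E^1}\lesssim|w(0)|$.

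It follows that $|Q_mw(0)|\le\frac12|w(0)|$ for large $m$, so $P_m$ is bi-Lipschitz on $\A$. Extend its inverse to a Lipschitz map $\Psi=(\Psi_1,\Psi_2):P_m\E\to\E$. The required system is $\dot p=\bA p+P_m(0,F(\Psi_1(p)))$.
\end{proof}

\section{Genericity}\label{s3}
In this section we prove that $\mathfrak G_\eb$ is dense in $\mathfrak M_\eb$. Let $\xi$ be a trajectory on $\A$ converging to $e$. By Lemma \ref{LemA.box}(iv),
\begin{equation}\label{3.Z}
\xi(t)-e=e^{t\bA_e}Z(\xi)+o(e^{-\sigma t}),\qquad Z(\xi)\in E^n .
\end{equation}
If the difference of two trajectories is fast, they have the same limit and the same amplitude $Z$. So it suffices to make the amplitudes distinct. We prove more.

Fix $f_0\in\mathfrak M_\eb$. Let $\mathcal O$ be the complement in $\Omega\times\R$ of the graphs of its equilibria, and let $\mathcal Y$ be the closure of $C_0^\infty(\mathcal O)$ in $C^q_b$. For small $\varphi\in\mathcal Y$, the nonlinearity $f_0+\varphi$ belongs to $\mathfrak M_\eb$ and has the same equilibria and the same operators $\bA_e$.

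\begin{theorem}\label{Th3}
For a residual set of small $\varphi\in\mathcal Y$, the following holds for $f=f_0+\varphi$. If $\xi_1\ne\xi_2$ are trajectories on $\A$ with the same limit $e$, then $Z(\xi_1)-Z(\xi_2)$ has infinitely many nonzero components in the eigenbasis of $\bA_e$. In particular, $f\in\mathfrak G_\eb$.
\end{theorem}

We use the Sard--Smale scheme and the analysis of level crossings of \cite{BP,BR}. In our situation the codimension is infinite, which allows us to test with high frequencies.

\begin{proof}
We may assume that $\xi_1$ is not constant; the case $\xi_2\equiv e$ is allowed. Let $e_i$ be the limit of $\xi_i$ at $-\infty$, and fix $e,e_1,e_2$.

\emph{Step 1. Reduction to a rank condition.} Measure variations of trajectories in the norm $\sup_t(1+e^{\beta t})|w(t)|$, where $\sigma/2<\beta<\sigma$. In this norm the linearized equation defines a Fredholm operator, which is onto by transversality. So the triples $(\varphi,\xi_1,\xi_2)$ form a separable $C^1$ Banach manifold $\mathcal P$, and its projection to $\mathcal Y$ is Fredholm of index at most $k(e_1)+k(e_2)$. The tangent vectors are the triples $(\phi,w^1,w^2)$ in which $w^i$ is a bounded solution of
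\begin{equation}\label{3.var}
\Dt w=\bA w+\big(0,F'(u_i)w_1+\phi(\cdot,u_i)\big).
\end{equation}
Since $2\beta>\sigma$, the formula
$$
Z(\xi)=\int_\R e^{-t\bA_e}\Pi^n\big(0,F(u)-F(e)-F'(e)(u-e)\big)\,dt
$$
shows that $\mathcal Z=Z(\xi_1)-Z(\xi_2)$ is of class $C^1$ on $\mathcal P$, with
$$
d\mathcal Z(\phi,w^1,w^2)=\lim_{t\to\infty}e^{-t\bA_e}\Pi^n(w^1(t)-w^2(t)).
$$
We shall prove that $d\mathcal Z$ has infinite rank at every point. Then, for each $m$, the set where all components of $\mathcal Z$ beyond the $m$th vanish is locally contained in $C^1$-submanifolds of arbitrarily large finite codimension. On such a submanifold the projection to $\mathcal Y$ has negative index, so its image is meagre \cite{Sm}. This gives the theorem.

\emph{Step 2. Choice of a level.} By Lemma \ref{LemA.reg}, $u_i$ and $\Dt u_i$ are continuous on $\R\times\overline\Omega$, and $u_i(t)$ tends to its limits uniformly and exponentially. We apply Lemma \ref{LemA.box}(iv) on $\R_-$ to the nonzero functions among $\Dt\xi_i$ and, if $e_1=e_2$, to $\xi_1-\xi_2$. The first component of each has the form $e^{\lambda t}(\phi_*+o(1))$ with a nonzero eigenfunction $\phi_*$. The remainder is uniformly small in $x$, by Lemma \ref{LemA.reg} and interpolation.

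By elliptic unique continuation, eigenfunctions and differences of distinct equilibria have nowhere dense zero sets. So we can choose $x_0\in\Omega$ and $t_0>0$ such that $e_1(x_0)\ne e(x_0)$ and the functions $h_i(t)=u_i(t,x_0)$ have the following properties. For $t\le-t_0$ we have $h_1\ne h_2$, $h_1'\ne0$ and, unless $\xi_2\equiv e$, $h_2'\ne0$. For $t\ge t_0$, both $h_i$ stay away from $e_1(x_0)$.

Let $J$ be the set of $t\le-t_0$ for which $(h_1,h_1')(t)=(h_i,h_i')(\tau)$ for some $i$ and some $|\tau|\le t_0$. By the area formula,
$$
|J|=\int_{h_1(J)}\frac{dv}{|h_1'(h_1^{-1}(v))|}\le\sum_{i=1}^2\int_\R\ \sum_{\substack{|\tau|\le t_0,\ h_i(\tau)=v\\ h_i'(\tau)\ne0}}\frac{dv}{|h_i'(\tau)|}\le4t_0 ,
$$
where $h_1^{-1}$ is the inverse of $h_1$ on $(-\infty,-t_0]$. By Sard's lemma, there is therefore a very negative $t_1\notin J$ such that $v_0=h_1(t_1)$ is a regular value of both $h_i$ and $(x_0,v_0)\in\mathcal O$.

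The functions $h_1$ and $h_2$ cross the level $v_0$ at finitely many times $t_l$. All other crossings have velocities different from $h_1'(t_1)$, with at most one exception. The exception is a crossing of $h_2$ at a time $t_2\le-t_0$, and $t_2\ne t_1$. On a small closed box $V\times I\subset\mathcal O$ around $(x_0,v_0)$, the crossing times are continuous functions $t_l(x,v)$ with $\partial_vt_l=1/\Dt u_i$. Put
$$
a_l(x,v)=\pm\frac{e^{\sigma t_l}}{|\Dt u_i(t_l,x)|},
$$
with the plus sign for $i=1$ and the minus sign for $i=2$. We claim that
\begin{equation}\label{3.low}
\int_I\Big|\sum_la_le^{\mathrm i\varpi t_l}\Big|^2dv\ge c_1>0\qquad\text{for }x\in V\text{ and large }\varpi .
\end{equation}
Indeed, group the term of $t_1$ with that of the exceptional crossing, if there is one. At $(x_0,v_0)$ these two crossings have equal velocities and different times, so $|a_1|\ne|a_2|$. Hence the modulus of the group is bounded below on a small box. Its products with the remaining terms have phases which are strictly monotone in $v$. Their integrals tend to zero, uniformly in $x$, by the Riemann--Lebesgue lemma. This proves \eqref{3.low}.

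\emph{Step 3. Testing with high frequencies.} Let $\phi_j$ be the orthonormal eigenfunctions of $A-F'(e)$ with eigenvalues $\mu_j>\sigma^2$, and let $\varpi_j=\sqrt{\mu_j-\sigma^2}$. We need solutions $\psi_{ij}=e^{\mathrm i\varpi_jt}\phi_j+r_{ij}$ of
$$
\Dt^2\psi+(A-\sigma^2-F'(u_i))\psi=0
$$
with $r_{ij}\to0$ in the energy norm as $t\to+\infty$. The equation for $r_{ij}$ has the source $(F'(u_i)-F'(e))e^{\mathrm i\varpi_jt}\phi_j$. This source decays exponentially in $H$, uniformly in $j$, and tends weakly to zero as $j\to\infty$. We solve the equation on a half-line by the contraction principle, integrating the decaying modes from the left end and all other modes from $+\infty$, and continue the solution to $\R$. The solution operator is linear and bounded. By the compactness of $H^1\subset H$, we get $r_{ij}\to0$ in $C_{loc}(\R,H)$ as $j\to\infty$.

Let $\phi$ be smooth and supported inside $V\times I$. Then $\phi(\cdot,u_i(t))=0$ for large $|t|$. Let $w^i$ be the solution of \eqref{3.var} which vanishes near $-\infty$. For $\phi$ in a subspace of codimension at most $2k(e)$, both $w^i$ are bounded, and $(\phi,w^1,w^2)$ is tangent to $\mathcal P$. With $z=e^{\sigma t}w^i_1$ we have
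$$
\tfrac d{dt}\big[(\Dt z,\psi_{ij})-(z,\Dt\psi_{ij})\big]=e^{\sigma t}(\phi(\cdot,u_i),\psi_{ij}).
$$
Integrating over $\R$, we see that on this subspace
$$
\Lambda_j(\phi):=\int_\R e^{\sigma t}\big[(\phi(\cdot,u_1),\psi_{1j})-(\phi(\cdot,u_2),\psi_{2j})\big]\,dt
$$
is a linear functional of $d\mathcal Z(\phi,w^1,w^2)$.

Suppose that $d\mathcal Z$ has finite rank. Then the functionals $\Lambda_j$ span a finite-dimensional space. The substitution $v=u_i(t,x)$ gives $\Lambda_j(\phi)=\int_{V\times I}\phi K_j\,dx\,dv$, where
$$
K_j=\phi_j(x)\sum_la_le^{\mathrm i\varpi_jt_l}+o(1)\qquad\text{in }L^2(V\times I).
$$
Since $\phi_j\rightharpoonup0$, we have $\Lambda_j(\phi)\to0$ for every $\phi$. So $K_j\rightharpoonup0$ and, the span being finite-dimensional, $K_j\to0$ strongly. By \eqref{3.low}, $\|\phi_j\|_{L^2(V)}\to0$. This contradicts the short-time heat kernel asymptotics, by which $\sum_je^{-t\mu_j}\|\phi_j\|^2_{L^2(V)}$ and $\sum_je^{-t\mu_j}$ both have exact order $t^{-d/2}$ as $t\to0$.
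\end{proof}

Corollary \ref{Cor1} and Theorems \ref{Th2.main}, \ref{Th2.track}, \ref{Th2.form} and \ref{Th3} prove Theorem \ref{Th0}, except for its last sentence.

\section{Concluding remarks}\label{s4}
\subsection{Sharpness of the regularity}
Let $f$ be as in Theorem \ref{Th3}; such $f$ are dense in $\mathfrak G_\eb$. If $\A$ is not a point, it contains a nonconstant trajectory $\xi$, which converges to some $e$. Taking $\xi_2\equiv e$ in Theorem \ref{Th3}, we see that $Z=Z(\xi)$ has infinitely many nonzero components.

Suppose that $\A$ lies on a finite-dimensional $C^1$-submanifold $\mathcal N$. The function $\mathcal U(t)=e^{\sigma t}e^{t\bA_e}Z$ is almost periodic. By \eqref{3.Z}, each of its values is a limit of vectors $e^{\sigma t_j}(\xi(t_j)-e)$ with $t_j\to\infty$, and hence belongs to $T_e\mathcal N$. But the values of $\mathcal U$ span an infinite-dimensional space, since infinitely many different frequencies are present. This contradiction completes the proof of Theorem \ref{Th0}. The mechanism is the one discovered in \cite{MS1,MS2}; Theorem \ref{Th3} makes it available in every domain.

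\subsection{Unbounded nonlinearities}
The ball $M$ is bounded in $\E^1$, so $S(t)M$ approaches $\A$ in $C(\overline\Omega)\times L^2(\Omega)$. For large $t$, the bi-Lipschitz ball $S(t)M$ is therefore positively invariant for every equation whose nonlinearity coincides with $f$ near the range of the attractor. So the cut-off is harmless: if a dissipative equation, for instance with cubic growth, has the same attractor as its truncation $f\in\mathfrak G_\eb$, then this attractor lies in a positively invariant bi-Lipschitz ball of the original equation.

\subsection{What remains open}
Our argument gives no explicit bound for $N$ or $\vartheta$, and does not decide whether a given equation belongs to $\mathfrak G_\eb$. We do not know whether $\mathcal M$ can be chosen to be a graph over the low modes, although $\A$ itself is one by Theorem \ref{Th2.form}. Finally, we do not treat the values of $\eb$ for which both \eqref{0.gap} and \eqref{0.under} fail. Real stable eigenvalues then appear on both sides of the oscillating ones, and the charts of Proposition \ref{Prop2} would have to be modified.

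\section*{Appendix. Estimates for the linear equation}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}
\setcounter{proposition}{0}
Let $e$ satisfy \eqref{0.under}, and let $\kappa>0$ be smaller than $\sigma$ and than all positive eigenvalues of $\bA_e$. We consider the equation
\begin{equation}\label{A.eq}
\Dt w=\bA_ew+K(t)w+G(t),\qquad K(t)\in\mathcal L(\E).
\end{equation}

\begin{lemma}\label{LemA.box}
Let $w$ solve \eqref{A.eq} on $[-T,0]$. The following estimates hold uniformly in $T$.

(i) If $G=0$ and $\sup\|K\|$ is small, then $|w(t)|\lesssim e^{-\kappa(t+T)}|w(-T)|+e^{\kappa t}|w(0)|$.

(ii) If $\int\|K\|\,dt$ is small and $0\le\beta\le\sigma$, then
$$
e^{\beta t}|w(t)|\lesssim e^{-\beta T}|w(-T)|+|\Pi^uw(0)|+\sup|G| .
$$

(iii) If $G=0$ and $\int\|K\|\,dt$ is small, then
$$
e^{\sigma t}|w(t)|\lesssim|w(0)|+e^{-\sigma T}e^{-(\sigma+\kappa)(t+T)}|w(-T)| .
$$

(iv) Let $G=0$ and let $\|K\|$ decay exponentially on a half-line. Every solution bounded on $\R_+$ has the form $e^{t\bA_e}Z+o(e^{-\sigma t})$ with $Z\in E^n$. Every nonzero solution bounded on $\R_-$ has the form $e^{\lambda t}(\psi+o(1))$, where $\psi$ is an eigenvector of $\bA_e$ with eigenvalue $\lambda>0$.
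\end{lemma}
\begin{proof}
For $\Pi=\Pi^u$ or $\Pi=\Pi^u+\Pi^n$ we have
\begin{multline*}
w(t)=e^{(t+T)\bA_e}(1-\Pi)w(-T)+\int_{-T}^te^{(t-\tau)\bA_e}(1-\Pi)(Kw+G)\,d\tau\\
+e^{t\bA_e}\Pi w(0)-\int_t^0e^{(t-\tau)\bA_e}\Pi(Kw+G)\,d\tau .
\end{multline*}
For (i) and (ii) take $\Pi=\Pi^u$. The kernels are bounded by $Ce^{-\sigma(t-\tau)}$ for $\tau<t$ and by $Ce^{-\kappa'(\tau-t)}$ for $\tau>t$, with some $\kappa'>\kappa$. In the supremum norm with the stated weight, the terms containing $K$ have small norm and are absorbed. The terms containing $G$ are bounded by $C\sup|G|$.

For (iii) take $\Pi=\Pi^u+\Pi^n$, and let $b(t)$ be the right-hand side of the estimate. For the function $e^{\sigma t}w$, the kernels are bounded by $Ce^{-(\sigma+\kappa)(t-\tau)}$ for $\tau<t$ and by $C$ for $\tau>t$. In both cases the kernel times $b(\tau)$ is at most $Cb(t)$, and we absorb as before.

Assertion (iv) is Levinson's theorem. On $[t_0,\infty)$ with $t_0$ large, a bounded solution satisfies the above integral equation with $\Pi=\Pi^u$ and the right end at infinity. This equation is a contraction both in $L^\infty$ and with the weight $e^{\sigma t}$, so $w=O(e^{-\sigma t})$. Then $e^{-t\bA_e}\Pi^nw(t)$ converges, and the other components are $o(e^{-\sigma t})$. On $(-\infty,-t_0]$, the same contraction with the weight $e^{-\lambda t}$ gives a solution $e^{\lambda t}(\psi+o(1))$ for each unstable eigenvector $\psi$. These solutions span the $k(e)$-dimensional space of bounded solutions.
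\end{proof}

\begin{lemma}\label{LemA.reg}
Let $F$ be admissible.

1) The attractor is bounded in $\E^{1+\alpha}$. If $\xi\in\bB\cap\E^1$, then $\Dt S(t)\xi$ is bounded in $\E$ for $t\ge0$ in terms of $\|\xi\|_{\E^1}$, and $S(t)\xi-e^{t\bA}\xi\in\E^{1+\alpha}$.

2) A fast increment of trajectories starting in $\bB\cap\E^1$ satisfies $w(0)\in\E^{1+\alpha}$ and $\|w(0)\|_{\E^\alpha}\le C\sup_{t\ge0}W(t)$. The constant $C$ is the same for all admissible $F$.

3) If an increment on $\A$ satisfies $|w(t)|\le e^{\lambda t}$ for $t\le t_0$, where $\lambda\ge0$, then $\|w(t)\|_{\E^1}\le Ce^{\lambda t}$ for $t\le t_0$.
\end{lemma}
\begin{proof}
Since $F(u)\in H^\alpha$, the conditions $\xi\in\E^{1+\alpha}$ and $\bF(\xi)\in\E^\alpha$ are equivalent. The function $F(u(t))$ is Lipschitz in $t$ with values in $H$, so
$$
\Dt\xi(t)=e^{t\bA}\bF(\xi(0))+\int_0^te^{(t-\tau)\bA}(0,F'(u)\Dt u)\,d\tau .
$$
On $\A$ the same formula holds with the integral taken from $-\infty$ and without the first term. As $e^{t\bA}$ decays exponentially, $\Dt\xi$ is bounded in $\E$. By \eqref{1.F}, the integral is then bounded in $\E^\alpha$. This proves 1). It also shows that $B(t)$ in \eqref{1.lin} is Lipschitz in $t$ with values in $\mathcal L(H^1,H^\alpha)$.

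For 2), put $h=Bw_1$ and fix $m$ as in \eqref{1.free}. For a fast increment,
$$
Q_mw(t)=-\int_t^\infty e^{(t-\tau)\bA}Q_m(0,h(\tau))\,d\tau ,
$$
which gives the bound in $\E^\alpha$. Next, $\Dt h=Bw_2+(\Dt B)w_1$ is $O(e^{-\gamma t})$ in $H$, and integration by parts yields
$$
\bA Q_mw(t)=-Q_m(0,h(t))-\int_t^\infty e^{(t-\tau)\bA}Q_m(0,\Dt h(\tau))\,d\tau .
$$
Hence $w=O(e^{-\gamma t})$ in $\E^1$. Then $\Dt h=O(e^{-\gamma t})$ in $H^\alpha$, and the same formula gives $w(0)\in\E^{1+\alpha}$.

Assertion 3) follows by one integration by parts in $w(t)=\int_{-\infty}^te^{(t-\tau)\bA}(0,h(\tau))\,d\tau$.
\end{proof}

\end{document}
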